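\documentclass[12pt]{amsart}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem*{growth}{Theorem \ref{T:growth}}
\newtheorem*{doubling}{Theorem \ref{T:doubling}}
\newtheorem*{lowerb}{Theorem \ref{T:lower}}
\newtheorem{Thm}{Theorem}[section]
\newtheorem{Cor}[Thm]{Corollary}
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Prop}[Thm]{Proposition}
\theoremstyle{definition}
\newtheorem{Def}{Definition}

\newcommand{\bd}{\partial}
\DeclareMathOperator{\wcol}{wcol}
\DeclareMathOperator{\dist}{dist}

\begin{document}
\title[Growth and weak coloring numbers]
{Growth and weak coloring numbers of planar and minor-free graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\Gamma$ be a planar graph whose balls of radius $r$ have at most
$V$ vertices. Then the $r$-th weak coloring number of $\Gamma$ is
$O(r\log V)$, and it is $O(r)$ if $\Gamma$ is doubling. The first bound
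holds also for graphs of bounded degree with an excluded minor. For
graphs of bounded degree that are planar, or exclude a fixed non-planar
minor, the largest $r$-th weak coloring number has order exactly $r^2$.
The previous upper bounds were $O(r^3)$ and $O(r^4)$ respectively.
\end{abstract}
\maketitle

\section{Introduction}

Let $\Gamma$ be a finite graph with at least one edge, and let $r\geq1$
be an integer. Write $B(v,r)$ for the set of vertices at distance at most
$r$ from $v$, and put
$$V(r)=\max_v|B(v,r)|.$$
We call $\Gamma$ \emph{$C$-doubling} if, for all real $s>0$, each ball
of radius $2s$ is covered by $C$ balls of radius $s$. Logarithms are to
base $2$.

\begin{Def}
Order the vertices of $\Gamma$ linearly. A vertex $u$ is \emph{weakly
$r$-reachable} from $v$ if they are joined by a path of length at most
$r$ on which $u$ is the earliest vertex. The \emph{weak coloring number}
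$\wcol_r(\Gamma)$ is the least $w$ such that, in some order, at most $w$
vertices are weakly $r$-reachable from any one vertex.
\end{Def}

\begin{Def}
The graph $\Gamma$ has \emph{row treewidth} at most $k$ if there are a
graph $H$ of treewidth at most $k$ and an injection
$$u\mapsto(\pi(u),t(u))\in Vert(H)\times\mathbb Z$$
such that, for each edge $uu'$ of $\Gamma$, the vertices $\pi(u),\pi(u')$
are equal or adjacent and $|t(u)-t(u')|\leq1$. The fibers of $\pi$ are
called \emph{lines}.
\end{Def}

Planar graphs have row treewidth at most $8$ \cite{DJMMUW}. For each
graph $X$ and each $\Delta$, the graphs of maximum degree at most
$\Delta$ with no $X$ minor have row treewidth bounded in terms of $X$ and
$\Delta$ (\cite{DEMWW}, see also \cite[Theorem 4]{DHMW}).

We prove that in all these graphs growth controls weak coloring numbers.

\begin{growth}
For every $k$ there is a constant $\alpha$ such that, if $\Gamma$ has row
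treewidth at most $k$, then $\wcol_r(\Gamma)\leq\alpha r\log V(r)$ for
all $r$.
\end{growth}

Under doubling the logarithm disappears. In general it is needed.

\begin{doubling}
If $\Gamma$ is planar and $C$-doubling, then
$\wcol_r(\Gamma)\leq25C^{18}r$ for all $r$.
\end{doubling}

\begin{lowerb}
There is $c>0$ such that, for all large $r$ and all $N$ with
$r^{10}\leq N\leq2^r$, some planar graph $\Gamma$ of maximum degree $3$
with at most $N$ vertices has $\wcol_r(\Gamma)\geq cr\log N$.
\end{lowerb}

Kierstead and Yang \cite{KY} introduced weak coloring numbers, and Zhu
\cite{Z} showed that they characterize classes of bounded expansion. A
degree bound alone allows them to grow exponentially in $r$
\cite{GKRSS}. Van den Heuvel, Ossona de Mendez, Quiroz, Rabinovich and
Siebertz \cite{HOQRS} proved the bounds $O(r^3)$ for planar graphs and
$O(r^{t-1})$ for graphs with no $K_t$ minor. For general minor-closed
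classes see \cite{HLMR}. The lower bounds in \cite{GKRSS,JM} for such
classes use vertices of very large degree, which raises the problem of
finding the order of growth when the degree is bounded. The closest
result is due to Dujmovi\'c, Hickingbotham, Morin and Wood
\cite[Theorem 6]{DHMW}, who obtained $O_{t,\Delta}(r^4)$ for graphs of
maximum degree $\Delta$ with no $K_t$ minor. For planar graphs of bounded
degree we know of no earlier bound below $O(r^3)$.
\medskip

Theorems \ref{T:growth} and \ref{T:lower} solve this problem.

\begin{Cor}\label{C:classes}
Let $\mathcal C$ be a proper minor-closed class and let $\Delta\geq3$.
The maximum of $\wcol_r$ over the graphs in $\mathcal C$ of maximum
degree at most $\Delta$ is

1) $\Theta(r^2)$ if $\mathcal C$ contains all planar graphs;

2) $\Theta(r)$ if it contains all forests but not all planar graphs;

3) $\Theta(\log r)$ if it contains all paths but not all forests;

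4) bounded otherwise.
\end{Cor}

The new case is the first one; the others are assembled from known
results. For planar graphs we get $\wcol_r(\Gamma)=O(r^2\log\Delta)$ with
an absolute constant. So the bound $O(r^2\log r)$, which Joret and Micek
\cite{JM} conjectured for planar graphs, holds when the maximum degree is
at most a fixed power of $r$.

\subsection{Idea of the proof}

For doubling graphs we start from the argument of Benjamini and
Papasoglu \cite{BP}. They
use the doubling property to bound the size of a net, join nearby points
of the net by geodesics, and check by winding numbers modulo $2$ that the
resulting short curve cuts off a ball. A cut that comes early in the
order hides from a vertex all later vertices on the other side. Making
such cuts at every dyadic scale proves theorem \ref{T:doubling}.

For theorem \ref{T:growth} we cut along lines.
The volume bound shows that at most $V(r)^{O(1)}$ disjoint
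pieces of the graph lie close to a given segment of a cut, so that this
many further segments separate them. These are too many to be listed
first in an arbitrary way. If they are listed by repeated halving, a
vertex should reach only $O(\log V(r))$ of them. The difficulty is that a
path can walk around the end of a finite segment, while a whole line
cannot be a good halving line at all heights. So we let the position of a
line in the order change slowly with the height. A line is moved forward
where it is needed and then slides back, and the lines that shield it
slide with it. The sliding takes only $V(r)^{O(1)}$ steps, so it changes
the logarithm by a constant factor.

Theorem \ref{T:lower} uses winding numbers modulo $2$.
They show that a small set of early vertices can be bypassed
by a short path, unless it separates.

\section{Growth and weak coloring}

We first solve an ordering problem on the graph $H$ that indexes the
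lines. Vertices of $H$ are called \emph{nodes}.

\begin{Def}
Let $D\geq2$ be an integer. A \emph{$D$-system} on a finite graph $H$
consists of a reflexive and symmetric relation, called
\emph{$\tau$-closeness}, for each $\tau\in\mathbb Z$, such that each node
is $\tau$-close to at most $D$ nodes. A \emph{$\tau$-path} is a path of
$H$ whose nodes are pairwise $\tau$-close. Thus it has at most $D$ nodes.

A \emph{schedule} is a function $f:Vert(H)\times\mathbb Z\to\mathbb R$.
Let $f^+_\tau(z)$ and $f^-_\tau(z)$ be the largest and the smallest of
$f(z,\tau-1)$, $f(z,\tau)$, $f(z,\tau+1)$. A node $y$ is
\emph{$\tau$-visible} from $x$ if there is a $\tau$-path $Q$ from $x$ to
$y$ with
\begin{equation}\label{E:vis}
f^+_\tau(z)\geq f^-_\tau(y)\quad\text{for all }z\in Q.
\end{equation}
\end{Def}

Replacing $Q$ by a shortest path from $x$ to $y$ through nodes of $Q$, we
may always take $Q$ to be chordless.

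We need some standard facts on chordal graphs, whose layerings were
applied to weak coloring numbers in \cite{JM}. Let $H$ be connected and
chordal, with at most $k$ nodes in each clique, where $k\geq2$. Let $L_i$
be the set of nodes at distance $i$ from a fixed root. A \emph{branch} of
\emph{level} $i$ is a component of the subgraph induced by
$L_i\cup L_{i+1}\cup\cdots$. Any two branches are nested or disjoint. For
a branch $U$ let $\bd U$ be the set of nodes outside $U$ with a neighbor
in $U$. If $U$ has level $i\geq1$, then $\bd U$ lies in $L_{i-1}$ and in
the branch of level $i-1$ containing $U$.

(a) The set $\bd U$ is a clique \cite{KP}. Hence a chordless path with
both ends outside $U$ is disjoint from $U$.

(b) A clique in $L_i$ has at most $k-1$ nodes. For $i\geq1$ this is seen
by contracting the earlier layers to a point, as $H$ has treewidth at
most $k-1$ and so has no $K_{k+1}$ minor.

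(c) Let $T$ be an induced subgraph of $H$ and let $X$ be a set of fewer
than $2^K$ nodes of $T$. One can give \emph{ranks}
$\ell(z)\in\{1,\dots,K\}$ to some nodes of $T$, including all of $X$, so
that for each $j$, each component of $T-\{z:\ell(z)<j\}$ has at most $k$
nodes of rank $j$. Indeed, for $j=1,\dots,K$ in turn, give rank $j$ to a
clique in each such component whose removal leaves no piece with more
than half of that component's nodes of $X$. A centroid of a clique tree
is such a clique.

\begin{Prop}\label{P:schedule}
For every $k$ there is a constant $c_k$ with the following property. For
each $D$-system on a chordal graph $H$ whose cliques have at most $k$
nodes, there is a schedule in which, for all $x$ and $\tau$, at most
$c_k\log D$ nodes are $\tau$-visible from $x$.
\end{Prop}

\begin{proof}
We argue by induction on $k$. If $k=1$ there are no edges and we take
$c_1=1$. Let $k\geq2$. We may assume that $H$ is connected. By (b) the
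induction hypothesis gives a schedule on the graph induced by each layer,
for the restricted system. Call all these schedules $g$. After an
increasing change of variable their values lie in $(0,1)$.

Let $K$ be the least positive integer with $2^K>9k^2D^3(K+1)$. Then
$K=O_k(\log D)$. Put $\lambda=3K+3$ and
$$b(z,\tau)=(i+1)\lambda-1+g(z,\tau)\qquad(z\in L_i).$$
The schedule $b$ lists the layers one after another. We will improve it
by moving some nodes forward.

Partition $\mathbb Z$ into intervals of $D\lambda$ integers, called
\emph{periods}. For a period $J$ let $\hat J$ be the union of $J$ and the
two neighboring periods. Two nodes are \emph{$J$-close} if they are
$\tau$-close for some $\tau\in\hat J$. Each node is $J$-close to at most
$3D^2\lambda$ nodes.

Fix $J$. We divide the branches into \emph{leaders} and \emph{followers},
in order of increasing level. The branch $H$ is a leader. Let $U$ be
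another branch and let $A$ be the smallest leader strictly containing it.
Then $U$ is a follower of $A$ if its level is not a multiple of $D$ and
some node of $U$ is $J$-close to a node of $\bd A$. Otherwise $U$ is a
leader. (This is modeled on the construction of tree-partitions in
\cite{DO}.)

The \emph{territory} $T(A)$ of a leader $A$ is obtained from $A$ by
deleting all leaders strictly contained in it. The territories partition
the nodes of $H$. If $A$ is the smallest leader strictly containing a
branch $U$, then $\bd U\subset T(A)$. If $A$ has level $a$, then one of
$a+1,\dots,a+D$ is a multiple of $D$, so
\begin{equation}\label{E:depth}
T(A)\subset L_a\cup\dots\cup L_{a+D-1},
\end{equation}
and the followers of $A$ have fewer than $D$ different levels.

The followers of $A$ of one level are disjoint, and each contains a node
$J$-close to $\bd A$. So there are at most $3kD^2\lambda$ of them. Let
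$X_A\subset T(A)$ be the union of the cliques $\bd U$ over all followers
$U$ of $A$. Then
$$|X_A|\leq3k^2D^3\lambda=9k^2D^3(K+1)<2^K.$$
Apply (c) to $T(A)$ and $X_A$. For a node $z\in T(A)$ that receives a
rank $\ell(z)$, put
$$p_J(z,\tau)=a\lambda+3\ell(z)+\dist(\tau,J).$$
For nodes that receive no rank put $p_J=\infty$. Having done this for
every period, define
$$f(z,\tau)=\min\Big\{b(z,\tau),\ \min_Jp_J(z,\tau)\Big\}.$$

Fix $x$ and $\tau$. Given a period $J$ with $\tau\in\hat J$, let
$A_0\subset A_1\subset\cdots$ be the leaders for $J$ that contain $x$. We
claim that
\begin{equation}\label{E:three}
\text{if a $\tau$-path from $x$ ends in $T(A_i)$, then $i\leq2$.}
\end{equation}
Otherwise the path leaves $A_1$ and $A_2$, so $x$ is $J$-close to a node
of $\bd A_1$ and to a node of $\bd A_2$. Since $A_0$ and $A_1$ contain
$x$ and are leaders, both their levels must be multiples of $D$. These
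levels then differ by at least $D$, and a path from $x$ to $\bd A_1$ has
more than $D$ nodes. This proves the claim.

Now let $y$ be $\tau$-visible from $x$, and let $Q$ be a chordless
$\tau$-path from $x$ to $y$ satisfying \eqref{E:vis}. There are two
cases.
\medskip

\emph{Case 1: $f^-_\tau(y)=p_J(y,\tau')$ for some period $J$ and some
$\tau'$ with $|\tau'-\tau|\leq1$.}

Let $A$ be the leader for $J$ with $y\in T(A)$, and let $a$ be its level.
By \eqref{E:depth},
$$a\lambda+3+\dist(\tau',J)\leq p_J(y,\tau')\leq b(y,\tau')<(a+D)\lambda.$$
Hence $\tau\in\hat J$, which leaves three choices for $J$.

On the layers before $L_a$ we have $f\leq b<a\lambda<f^-_\tau(y)$. So $Q$
avoids these layers and lies in $A$. In particular $x\in A$, and by
\eqref{E:three} $A=A_i$ with $i\leq2$. Put $Z=\{x\}$ if $i=0$ and
$Z=\bd A_{i-1}$ otherwise. Then $Z$ is a clique of $T(A)$ that meets $Q$.
By (a), the subpath $Q'$ of $Q$ from a node of $Z$ to $y$ avoids all
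leaders strictly contained in $A$, so it lies in $T(A)$.

If $z\in Q'$ has a rank, then
\begin{align*}
a\lambda+3\ell(z)+\dist(\tau,J)+1&\geq f^+_\tau(z)\geq f^-_\tau(y)\\
&\geq a\lambda+3\ell(y)+\dist(\tau,J)-1,
\end{align*}
and so $\ell(z)\geq\ell(y)$. Therefore $y$ lies in a component of
$T(A)-\{z:\ell(z)<\ell(y)\}$ that meets $Z$. There is only one such
component, because $Z$ is a clique. By (c), once $J$, $i$ and $\ell(y)$
are given there are at most $k$ choices for $y$. This case accounts for
at most $9kK$ nodes.
\medskip

\emph{Case 2: $f^-_\tau(y)=b(y,\tau')$ for some $\tau'$ with
$|\tau'-\tau|\leq1$.}

As $f\leq b$, we have $f^-_\tau(y)=b^-_\tau(y)$ and
\begin{equation}\label{E:base}
b^+_\tau(z)\geq b^-_\tau(y)\quad\text{for all }z\in Q.
\end{equation}
Let $y\in L_j$. By \eqref{E:base}, $Q$ avoids the layers before $L_j$, so
$x$ and $y$ lie in one branch $U$ of level $j$. We now use the period $J$
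that contains $\tau$. Let $A$ be the smallest leader containing $U$, and
let $a\leq j$ be its level. Then $y\in T(A)$, so $A$ is one of
$A_0,A_1,A_2$ by \eqref{E:three}.

Suppose that $x\notin L_j$, and let $U'$ be the branch of level $j+1$
containing $x$. Then $Q$ contains a node $z\in\bd U'$. If $U'$ were a
follower of $A$, we would have $z\in X_A$ and
$$f^+_\tau(z)\leq a\lambda+3K+1<(j+1)\lambda-1<f^-_\tau(y),$$
contrary to \eqref{E:vis}. So $U'$ is a leader strictly contained in $A$,
and it is $A_0$ or $A_1$.

Thus, whether or not $x\in L_j$, the path $Q$ contains a node $z\in L_j$
from the set $\{x\}\cup\bd A_0\cup\bd A_1$. (We omit $\bd A_1$ if $A_1$
does not exist.) This set has at most $2k+1$ nodes and does not depend on
$y$. By (a), the subpath of $Q$ from $z$ to $y$ avoids all branches of
level $j+1$, so it lies in $L_j$. By \eqref{E:base} it shows that $y$ is
$\tau$-visible from $z$ for the schedule $g$ on $L_j$. This case accounts
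for at most $(2k+1)c_{k-1}\log D$ nodes.
\medskip

In total at most $9kK+(2k+1)c_{k-1}\log D$ nodes are $\tau$-visible from
$x$, as required.
\end{proof}

\begin{Thm}\label{T:growth}
For every $k$ there is a constant $\alpha$ such that, if $\Gamma$ has row
treewidth at most $k$, then $\wcol_r(\Gamma)\leq\alpha r\log V(r)$ for
all $r$.
\end{Thm}

\begin{proof}
Write $V=V(r)\geq2$. Since $\wcol_r(\Gamma)\leq V$, we may assume that
$r<V$. Take $H,\pi,t$ as in the definition of row treewidth. After adding
edges, $H$ is chordal and its cliques have at most $k+1$ nodes.

Put $\tau(u)=\lfloor t(u)/r\rfloor$. Declare nodes $x,y$ to be
$\tau$-close if $x=y$, or if there are vertices $u,u'$ of $\Gamma$ with
$$\pi(u)=x,\quad\pi(u')=y,\quad d(u,u')\leq r,\quad
\tau(u),\tau(u')\in\{\tau-1,\tau,\tau+1\}.$$
Given $x$ and $\tau$, there are at most $3r$ choices for $u$, and then at
most $V$ for $u'$. So this is a $D$-system with $D=3rV\leq V^4$. Let $f$
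be the schedule given by proposition \ref{P:schedule}. Order the vertices
of $\Gamma$ by increasing $f(\pi(u),\tau(u))$, breaking ties arbitrarily.

Suppose that $u$ is weakly $r$-reachable from $v$ along a path $R$, and
put $\tau=\tau(v)$. Every vertex $w$ of $R$ has $|\tau(w)-\tau|\leq1$. So
the nodes of $\pi(R)$ are pairwise $\tau$-close, and
$$f^+_\tau(\pi(w))\geq f(\pi(w),\tau(w))\geq f(\pi(u),\tau(u))
\geq f^-_\tau(\pi(u)).$$
As $\pi(R)$ is connected, $\pi(u)$ is $\tau$-visible from $\pi(v)$. This
leaves at most $c_{k+1}\log D$ choices for $\pi(u)$, and there are at
most $2r+1$ choices for $t(u)$. We conclude that
$$\wcol_r(\Gamma)\leq4c_{k+1}(2r+1)\log V.\qedhere$$
\end{proof}

We turn to doubling graphs. The next lemma is a version of the theorem of
\cite{BP} in which all balls are treated at once. As there, we join the
points of a net by geodesics and make an extremal choice among the closed
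curves obtained. Curves built from Voronoi cells in this way appear also
in \cite{MP}.

\begin{Lem}\label{L:cut}
Let $\Gamma$ be connected, planar and $C$-doubling, and let $s\geq1$ be
an integer. There is a set $S$ of vertices such that

1) two vertices in the same component of $\Gamma-S$ are at distance at
most $5s$ in $\Gamma$;

2) $|S\cap B(v,10s)|\leq6C^{18}s$ for every vertex $v$.
\end{Lem}

\begin{proof}
Take a maximal set of vertices at pairwise distances greater than $s$,
and call its elements \emph{centers}. Breadth-first search from the
centers partitions the vertices into \emph{cells}. Each cell is spanned
by a tree of depth at most $s$ rooted at its center. Draw $\Gamma$ on the
sphere.

Let $A,A'$ be adjacent cells and let $A''$ be a third cell, adjacent to
at least one of them. We define a set $Z\subset A\cup A'$ that meets
every path which starts with an edge between $A$ and $A'$ and ends in
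$A''$. If there is only one edge between $A$ and $A'$, let $Z$ consist of
its ends.

Otherwise, any two such edges $e_1,e_2$ determine a cycle together with
the trees of $A$ and $A'$. This cycle has at most $4s+2$ vertices and
misses the connected set $A''$. Let $\Omega(e_1,e_2)$ be the closed disc
that it bounds on the side away from $A''$. Choose $e_1,e_2$ so that this
disc is maximal under inclusion, and let $Z$ be the vertex set of the
cycle. If $e_3$ is a third edge between $A$ and $A'$, the three cycles
given by $e_1,e_2,e_3$ form a theta graph. The cell $A''$ lies in one
face of it, and the disc of the cycle bounding this face contains the
whole theta graph and the other two discs. By maximality this disc is
$\Omega(e_1,e_2)$. So all edges between $A$ and $A'$ lie in
$\Omega(e_1,e_2)$, and $Z$ has the required property.

Let $S$ be the union of the sets $Z$ over all such triples. A connected
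subgraph that meets three cells contains a path which starts with an edge
between two cells $A,A'$ and stays in $A\cup A'$ until its last vertex,
which lies in a third cell. Such a path meets $S$. Hence each component
of $\Gamma-S$ lies in one cell or in two adjacent cells. As
$4s+1\leq5s$, this gives 1).

Centers of adjacent cells are at distance at most $3s$. So if the set $Z$
of a triple meets $B(v,10s)$, then its three centers lie in $B(v,32s)$.
This ball is covered by $C^6$ balls of radius $s/2$, each containing at
most one center. Thus there are at most $C^{18}$ such triples. Each has
$|Z|\leq6s$, which gives 2).
\end{proof}

\begin{Thm}\label{T:doubling}
If $\Gamma$ is planar and $C$-doubling, then
$\wcol_r(\Gamma)\leq25C^{18}r$ for all $r$.
\end{Thm}

\begin{proof}
We may assume that $\Gamma$ is connected. Choose $n\geq0$ with
$r\leq2^n<2r$. For $0\leq j\leq n$ let $S_j$ be given by lemma
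\ref{L:cut} with $s=2^j$. The \emph{index} of a vertex is the largest $j$
such that it lies in $S_j$, or $-1$ if there is none. List the vertices
by decreasing index.

Let $u$ have index $j$ and be weakly $r$-reachable from $v$. If $j=n$,
then $d(u,v)\leq2^n$. If $j<n$, the path from $v$ to $u$ avoids
$S_{j+1}$, so $d(u,v)\leq10\cdot2^j$. Hence there are at most
$6C^{18}2^j$ such vertices $u$ for each $j\geq0$. For $j=-1$ there are at
most $|B(v,8)|\leq C^4$, since balls of radius $1/2$ are points. The sum
is at most $24C^{18}r+C^4$.
\end{proof}

For the lower bound we replace a long path by a short one, using the
additivity of winding numbers modulo $2$ as in \cite{BP}. The splitting
of the faces into two families follows Tim\'ar \cite{Ti}.

\begin{Lem}\label{L:detour}
Let $\Gamma$ be a plane graph of maximum degree at most $5$ in which each
bounded face is bounded by a cycle of length at most $4$. Let $X$ be a
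set of vertices. If $u,v$ lie in one component of $\Gamma-X$, then they
are joined in this component by a path of length at most
$d(u,v)+20|X|$.
\end{Lem}

\begin{proof}
Assume $u\neq v$. Let $\gamma$ be a geodesic of $\Gamma$ from $u$ to $v$,
and let $\delta$ be any path from $u$ to $v$ in $\Gamma-X$. We add edge
sets modulo $2$. Then $\gamma+\delta$ is the sum of the boundaries of the
bounded faces around which the closed curve $\gamma\cup\delta$ has odd
winding number. Write this sum as $\sigma_1+\sigma_2$, where $\sigma_1$
collects the faces incident with $X$, and put
$$\eta=\gamma+\sigma_1=\delta+\sigma_2.$$
The first expression shows that $\eta$ has at most $d(u,v)+20|X|$ edges.
The second shows that none of them is incident with $X$. The only
vertices of odd degree in $\eta$ are $u$ and $v$, so $\eta$ contains a
path between them.
\end{proof}

\begin{Thm}\label{T:lower}
There is $c>0$ such that, for all large $r$ and all $N$ with
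$r^{10}\leq N\leq2^r$, some planar graph $\Gamma$ of maximum degree $3$
with at most $N$ vertices has $\wcol_r(\Gamma)\geq cr\log N$.
\end{Thm}

\begin{proof}
Let $m$ be the largest multiple of $4$ that is at most
$\min\{\frac12\log N,\frac r{64}\}$. Put $s=\lfloor r/(64m)\rfloor$ and
$h=ms$. For large $r$ we have
$$m\geq4\log r,\qquad m\geq\frac{\log N}{128},\qquad
\frac r{128}\leq h\leq\frac r{64}.$$

We first build a plane graph $G$ of maximum degree at most $5$. It has
horizontal \emph{rows} $R_0,\dots,R_h$, where $R_j$ is a path with
$2^{\lfloor j/s\rfloor}$ vertices. For $j<h$, each vertex of $R_j$ is
joined to two consecutive \emph{children} in $R_{j+1}$ if $s$ divides
$j+1$, and to one child otherwise. Children are assigned from left to
right, each to one parent. (For $s=1$ this is the familiar X-tree.)

For $x\in R_{is}$, the \emph{cone} $G_x$ is the subgraph induced by $x$
and its descendants. We say that it has \emph{depth} $i$. Cones satisfy
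the hypotheses of lemma \ref{L:detour} and have diameter at most $2h$. A
\emph{column} is a path that starts in $R_{h/2}$ and passes to the
leftmost child until it reaches $R_h$. Distinct columns are disjoint.

Let $G_x$ have depth at most $m/4$, and let $X$ be a set with
$|X\cap G_x|\leq h/2$. The cone contains at least $2^{m/4}>h/2$ columns.
It also contains the $h/2+1$ paths $R_j\cap G_x$ with $h/2\leq j\leq h$,
each of which meets all these columns. Some column and some one of these
paths miss $X$. It follows that all the columns of $G_x$ that miss $X$
lie in a single component of $G_x-X$. Call it the \emph{core} of $(x,X)$.
If $(x',X')$ is another such pair, with $G_{x'}\subset G_x$ and
$X'\supset X$, then its core lies in the core of $(x,X)$. Indeed, it is a
connected subgraph of $G_x-X$ that contains a column.

Take any order of the vertices of $G$. Start with $X=\emptyset$ and with
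$x$ the vertex of $R_0$, and repeat the following round $m/4$ times. As
long as $|X\cap G_x|<h/2$, add to $X$ the earliest vertex of the core of
$(x,X)$. When $|X\cap G_x|=h/2$, consider the two disjoint cones of the
next depth inside $G_x$, and pass to one that contains at most $h/4$
vertices of $X$. Each round adds at least $h/4$ vertices, so at the end
$|X|\geq mh/16$.

Let $v$ be a vertex of the last core. Then $v$ lies in all the previous
cores. Each $u\in X$ was the earliest vertex of one of them, and by lemma
\ref{L:detour} it is joined to $v$ inside that core by a path of length
at most $2h+20\cdot h/2=12h$. Therefore
$$\wcol_{12h}(G)\geq mh/16.$$

Finally replace each vertex $u$ of $G$ by a path $P_u$ with $\deg u$
vertices, and attach the edges at $u$ to these vertices in their cyclic
order. This gives a planar graph $\Gamma$ of maximum degree $3$ with at
most $5(h+1)2^m\leq N$ vertices. Given an order of $\Gamma$, let $u^*$ be
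the earliest vertex of $P_u$, and order $G$ according to the vertices
$u^*$. If $u$ is weakly $12h$-reachable from $v$, then $u^*$ is weakly
$(60h+4)$-reachable from $v^*$. Since $60h+4\leq r$, we obtain
$$\wcol_r(\Gamma)\geq mh/16\geq2^{-18}r\log N.\qedhere$$
\end{proof}

\begin{proof}[Proof of corollary \ref{C:classes}]
The graphs in question have bounded row treewidth and
$V(r)\leq\Delta^{r+1}$. So theorem \ref{T:growth} gives $O(r^2)$.
Together with theorem \ref{T:lower} for $N=2^r$, this proves 1).

A class that excludes a planar minor has bounded treewidth \cite{RS5}. By
\cite{DO}, the vertices of a graph of bounded treewidth and degree can be
partitioned into sets of bounded size $w$, indexed by a rooted tree, so
that each edge lies in one set or joins two adjacent sets. Listing these
sets by distance from the root gives $\wcol_r\leq w(r+1)$. A complete
binary tree of height $h$ has diameter $2h$, so its $\wcol_{2h}$ equals
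its treedepth, which is $h+1$. This proves 2).

A class that excludes a forest as a minor has bounded pathwidth
\cite{RS1}, and then $\wcol_r=O(\log r)$ \cite{HLMR}. Long paths have
$\wcol_r\geq\log r$ \cite{JM}. This proves 3). In case 4) the components
have bounded size.
\end{proof}

\noindent
{\bf Remarks:}
\medskip

\noindent
1. Theorem \ref{T:growth} applies also to graphs on a fixed surface
\cite{DJMMUW}, and to graphs drawn in the plane with a bounded number of
crossings on each edge \cite{DMW}, since these have bounded row
treewidth. In all these classes polynomial growth gives $O(r\log r)$ and
bounded degree gives $O(r^2)$.
\medskip

\noindent
2. The order $r$ in theorem \ref{T:doubling} is attained by square grids.
In the $n\times n$ grid consider the crosses, that is, the unions of a
row and a column. Given an order, take the cross whose earliest vertex
$v$ is latest. Every cross meets this one and has a vertex no later than
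$v$, so it contains a vertex weakly $4n$-reachable from $v$. At least $n$
vertices are needed to meet all crosses.

\section{Further comments}

The constant in theorem \ref{T:doubling} is polynomial in $C$. On the
other hand, $C$-doubling implies $\log V(r)=O(\log C\log 2r)$, so theorem
\ref{T:growth} gives a bound that is logarithmic in $C$ at the price of a
factor $\log 2r$. Is $\wcol_r(\Gamma)=O(r\log C)$ for all $C$-doubling
planar graphs?
\medskip

For graphs with no $K_t$ minor, our constant depends on the maximum
degree through the row treewidth. Does
$\wcol_r(\Gamma)\leq\alpha r\log V(r)$ hold with $\alpha$ depending on
$t$ alone?
\medskip

The proof of theorem \ref{T:growth} uses one graph $H$ of bounded
treewidth for all heights. Suppose only that balls of radius $n$ have
treewidth $O(n)$ for every $n$, and that the degree is bounded. We do not
know whether the weak coloring numbers must still be $O(r^2)$.

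\end{document}
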